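\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Localization of the Kobayashi distance]{A short proof of the localization of the Kobayashi distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Liu and H. Wang proved that the Kobayashi distance of a bounded domain agrees locally, up to an additive constant, with that of a log-type convex subdomain. We give a short proof, which applies one elementary integral estimate twice and uses no visibility theorem. The argument also covers log-type $\mathbb C$-convex subdomains with Dini-smooth boundary. As an application, we bound the difference of the two distances near a Dini-smooth boundary point.
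\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent By Carath\'eodory's theorem, a conformal map between Jordan domains is continuous up to the boundary. In $\mathbb C^n$, results of this kind are often deduced from estimates of the Kobayashi metric $k_\Omega$ or the Kobayashi distance $K_\Omega$. If the boundary is understood only inside an open set $U$, one must first compare $\Omega$ with $\Omega\cap U$. F. Forstneri\v c and J.-P. Rosay \cite{FR} made such a comparison for the metric. J. Liu and H. Wang \cite{LW} made it for the distance, using the following class of domains. The notation is explained in Section 2.

\begin{defn}[\cite{LW}]
A bounded convex domain $D\subset\mathbb C^n$, $n\ge2$, is \emph{log-type convex} if there are constants $C,\nu>0$ with
\begin{equation}\label{logtype}
\delta_D(z;v)\le\frac{C}{|\log\delta_D(z)|^{1+\nu}},\qquad z\in D,\ v\in\mathbb C^n\setminus\{0\}.
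\end{equation}
\end{defn}

\begin{rmk}
The class contains the $m$-convex domains of P. R. Mercer \cite{M}. Corners and boundary points of infinite type may occur.
\end{rmk}

Our purpose is to give a simple proof of the main theorem of \cite{LW}.

\begin{thm}[{\cite[Theorem 1.4]{LW}}]\label{main}
Let $\Omega\subset\mathbb C^n$ be a bounded domain, and let $U,V$ be open sets with $\overline V\subset U$. If $\Omega\cap U$ is a log-type convex domain, then there is a constant $K>0$ for which
$$K_\Omega(p,q)\le K_{\Omega\cap U}(p,q)\le K_\Omega(p,q)+K,\qquad p,q\in V\cap\Omega.$$
\end{thm}

The original proof localizes the metric by the three circles theorem and integrates the error along almost-geodesics. It then proves a local visibility property and uses it to reroute the almost-geodesics that leave a small ball.

Later work replaced \eqref{logtype} by visibility, which holds for log-type convex domains by a theorem of G. Bharali and A. Zimmer \cite{BZ}. F. Bracci, N. Nikolov and P. J. Thomas \cite{BNT} treated convex $\Omega\cap U$, and A. D. Sarkar \cite{S} removed the convexity. Nikolov, A. Y. \"Okten and Thomas \cite{NOT} simplified Sarkar's argument. Further versions are in \cite{CGMS,RS}. These papers allow unbounded $\Omega$, which we do not consider. The proof in \cite{NOT} has three stages. It first estimates the distance to the complement of an intermediate neighbourhood, up to a multiplicative constant. It uses this to compare the two lengths of an almost-geodesic that stays near the boundary point. Finally it treats the almost-geodesics that leave.

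We reverse the first two stages, because the comparison we need holds with no hypothesis on the boundary. Put $D=\Omega\cap U$ and $R(p)=K_\Omega(p,\Omega\setminus D)$. A curve that starts at $p$ and has $\Omega$-length at most $R(p)-\epsilon$ gains at most a constant $c(\epsilon)$ when measured in $D$. Such a curve can almost reach $\Omega\setminus D$. So an estimate within $D$ alone gives $K_D(o,p)\le R(p)+O(1)$, where $o$ is a base point. Now any curve from $p$ to $q$ either consists of two curves of this kind, or is so long that we can afford to go through $o$ instead. Visibility, the preliminary multiplicative estimate and the intermediate neighbourhoods all become unnecessary.

Several ingredients come from earlier work. As in \cite{BNT,S,NOT}, we start from H. L. Royden's localization lemma. Its use inside a Kobayashi ball, with a multiplicative error, can be found in \cite{KK} and \cite[Lemma 4.1]{E}. Lemma \ref{compare} gets an additive error by letting Royden's factor vary along the curve. The estimate of Euclidean length in Lemma \ref{far} is the idea behind the visibility theorem of \cite{BZ}. The conclusion of that lemma is a form of the \emph{weak Gromov property} of \cite{NOT}, where it is observed that this property suffices for localization, and where the detour through $o$ also appears. An inequality like \eqref{exit} below is derived from visibility in \cite[Lemma 3.20]{CGMS}. Our contribution is to obtain both that inequality and the theorem directly from Lemma \ref{compare}.

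The method also shows that the error is small near a smooth point.

\begin{cor}\label{rate}
Let $\Omega$ and $U$ be as in Theorem \ref{main}, and let $\xi\in U$ be a Dini-smooth boundary point of $\Omega$. There is $C'>0$ such that, for all $p,q\in\Omega$ near $\xi$,
$$K_{\Omega\cap U}(p,q)-K_\Omega(p,q)\le C'\Big(|p-q|+\sqrt{\delta_\Omega(p)\delta_\Omega(q)}\Big).$$
\end{cor}

That the difference tends to $0$ is known from \cite[Proposition 6.15]{BNT}; see also \cite{NO}. For rates under other hypotheses, see \cite{N,NT}.

\section{{\bf Preliminaries}}

\subsection{Notations}\

(1) We write $|z|$ for the Euclidean norm, $B_r(z)$ for the open Euclidean ball, and $\mathbb D$ for the unit disc.

(2) For a bounded domain $G$, $z\in G$ and $v\ne0$, the Euclidean distances from $z$ to $\partial G$ and to $\partial G\cap(z+\mathbb Cv)$ are denoted by $\delta_G(z)$ and $\delta_G(z;v)$.

(3) All curves are piecewise $C^1$ and are parametrized on $[0,1]$.

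\subsection{The Kobayashi metric}\

The Kobayashi metric of a domain $G$ is the upper semicontinuous function
$$k_G(z;v)=\inf\{|\lambda|:\ \varphi\in\operatorname{Hol}(\mathbb D,G),\ \varphi(0)=z,\ \lambda\varphi'(0)=v\}.$$
A curve $\sigma$ in $G$ has length $L_G(\sigma)=\int_0^1k_G(\sigma;\sigma')\,dt$, and $K_G(p,q)$ is the infimum of the lengths of curves from $p$ to $q$ \cite{R}. Holomorphic maps do not increase $k$ or $K$. If $G$ is bounded, the inclusions $B_{\delta_G(z)}(z)\subset G\subset B_{\diam G}(z)$ give
\begin{equation}\label{balls}
\frac{|v|}{\diam G}\le k_G(z;v)\le\frac{|v|}{\delta_G(z)}.
\end{equation}

The next two propositions are classical; see \cite{R} for the first and \cite{M} for \eqref{growth}. We include their proofs, so that Theorem \ref{main} rests only on the facts just listed.

\begin{proposition}\label{royden}
Let $D\subsetneq\Omega$ be bounded domains and $R(z)=K_\Omega(z,\Omega\setminus D)$. Then $R>0$ exactly on $D$, and
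$$k_D(z;v)\le\coth (R(z))\,k_\Omega(z;v),\qquad z\in D,\ v\in\mathbb C^n.$$
\end{proposition}

\begin{proof}
The first claim follows from \eqref{balls}. Let $\varphi\in\operatorname{Hol}(\mathbb D,\Omega)$ with $\varphi(0)=z$, and put $\rho=\tanh R(z)$. For $|\zeta|<\rho$ we have $K_\Omega(z,\varphi(\zeta))\le\tanh^{-1}|\zeta|<R(z)$. So $\zeta\mapsto\varphi(\rho\zeta)$ maps $\mathbb D$ into $D$, and its derivative at $0$ is $\rho\varphi'(0)$.
\end{proof}

\begin{proposition}\label{convex}
Let $D$ be a bounded convex domain. There are $o\in D$, $\alpha\in\mathbb R$ and $\beta>0$ such that, for $z\in D$ and $v\neq0$,
\begin{align}
|v|&\le2\delta_D(z;v)\,k_D(z;v),\label{lower}\\
K_D(o,z)&\le\alpha+\beta\log\frac1{\delta_D(z)}.\label{growth}
\end{align}
\end{proposition}

\begin{proof}
Take $\eta=z+\lambda v\in\partial D$ with $|\lambda v|=\delta_D(z;v)$. By convexity, some complex affine function $f$ has $f(\eta)=0$ and $\re f>0$ on $D$. Comparison with the right half-plane gives
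$$k_D(z;v)\ge\frac{|df(v)|}{2\re f(z)}\ge\frac1{2|\lambda|},$$
since $f(z)=-\lambda\,df(v)$. This is \eqref{lower}.

Let $o$ be a maximum point of the concave function $\delta_D$. At $(1-t)z+to$ this function is at least $\max\{\delta_D(z),t\delta_D(o)\}$. Hence \eqref{balls} gives
\[
K_D(o,z)\le\int_0^1\frac{\diam D}{\max\{\delta_D(z),t\delta_D(o)\}}\,dt
=\frac{\diam D}{\delta_D(o)}\Big(1+\log\frac{\delta_D(o)}{\delta_D(z)}\Big).\qedhere
\]
\end{proof}

\section{{\bf Localization of the Kobayashi distance}}

\noindent We use the following estimate once in $\Omega$ and once in $\Omega\cap U$.

\begin{lemma}\label{tail}
Let $G$ be a bounded domain, $\emptyset\ne E\subset G$ and $u=K_G(\cdot,E)$. Let $T>0$, and let $\omega\ge0$ be a non-increasing function on $[T,\infty)$. If a curve $\sigma$ in $G$ starts at $p$ and $L_G(\sigma)\le u(p)-T$, then $u\ge T$ along $\sigma$ and
$$\int_0^1\omega(u(\sigma))\,k_G(\sigma;\sigma')\,dt\le\int_T^\infty\omega(s)\,ds.$$
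\end{lemma}

\begin{proof}
Put $s(t)=u(p)-\int_0^tk_G(\sigma;\sigma')$, a non-increasing Lipschitz function. The triangle inequality gives $u(\sigma(t))\ge s(t)\ge T$. So the left side is at most $-\int_0^1\omega(s(t))s'(t)\,dt=\int_{s(1)}^{s(0)}\omega(s)\,ds$.
\end{proof}

The first consequence holds for every subdomain. For $\epsilon>0$ set
$$c(\epsilon)=\int_\epsilon^\infty(\coth s-1)\,ds=-\log(1-e^{-2\epsilon}).$$

\begin{lemma}\label{compare}
Let $D$, $\Omega$ and $R$ be as in Proposition \ref{royden}. If $\sigma$ is a curve in $\Omega$ from $p$ to $x$ with $L_\Omega(\sigma)\le R(p)-\epsilon$, then $\sigma$ lies in $D$ and
$$K_D(p,x)\le L_\Omega(\sigma)+c(\epsilon).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{tail} with $G=\Omega$, $E=\Omega\setminus D$, $T=\epsilon$ and $\omega=\coth-1$. As $R\ge\epsilon$ along $\sigma$, the curve lies in $D$. By Proposition \ref{royden},
\[
L_D(\sigma)-L_\Omega(\sigma)\le\int_0^1\big(\coth R(\sigma)-1\big)\,k_\Omega(\sigma;\sigma')\,dt\le c(\epsilon).\qedhere
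\]
\end{proof}

The second consequence does not involve $\Omega$.

\begin{lemma}\label{far}
Let $D$ be log-type convex, and let $o$ be as in Proposition \ref{convex}. For each $r>0$ there is $T>0$ such that
$$K_D(o,p)\le K_D(p,x)+T\qquad\text{whenever }p,x\in D,\ |p-x|\ge r.$$
\end{lemma}

\begin{proof}
Put $u=K_D(\cdot,o)$, and $\omega(s)=2C\big(\beta/(s-\alpha)\big)^{1+\nu}$ for $s>\alpha$. By \eqref{lower}, \eqref{logtype} and \eqref{growth},
\begin{equation}\label{speed}
|v|\le\omega(u(z))\,k_D(z;v)\qquad\text{if }u(z)>\alpha.
\end{equation}
Choose $T>\max\{\alpha,0\}$ with $\int_T^\infty\omega<r$. If a curve $\sigma$ in $D$ from $p$ to $x$ had $L_D(\sigma)\le u(p)-T$, then \eqref{speed} and Lemma \ref{tail}, with $G=D$ and $E=\{o\}$, would give
$$|p-x|\le\int_0^1|\sigma'|\,dt\le\int_T^\infty\omega(s)\,ds<r.$$
So every curve in $D$ from $p$ to $x$ has length greater than $u(p)-T$.
\end{proof}

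\begin{proof}[Proof of Theorem \ref{main}]
Put $D=\Omega\cap U$. The left inequality holds because $D\subset\Omega$. For the right one we may assume $D\neq\Omega$. Since $\overline V\cap\overline\Omega$ is a compact subset of $U$, there is $r>0$ with $B_{2r}(p)\subset U$ for all $p\in V\cap\Omega$. Let $T$ be given by Lemma \ref{far}, and set
$$\epsilon=\frac r{2\diam\Omega},\qquad c=c(\epsilon),\qquad K=2c+2T.$$
By \eqref{balls}, $R\ge4\epsilon$ on $V\cap\Omega$. We claim that
\begin{equation}\label{exit}
K_D(o,p)\le R(p)-\epsilon+c+T,\qquad p\in V\cap\Omega.
\end{equation}
Join $p$ to some $y\in\Omega\setminus D$ by a curve of $\Omega$-length less than $R(p)+\epsilon$, and let $x$ be the point reached after length $R(p)-\epsilon$. The remaining arc is shorter than $2\epsilon$, so $|x-y|\le r$ by \eqref{balls}. Since $|p-y|\ge2r$, we have $|p-x|\ge r$. Lemma \ref{compare} gives $x\in D$ and $K_D(p,x)\le R(p)-\epsilon+c$. Now \eqref{exit} follows from Lemma \ref{far}.

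Let $\sigma$ be any curve in $\Omega$ joining $p,q\in V\cap\Omega$. There are two cases.

(a) If $L_\Omega(\sigma)\le R(p)+R(q)-2\epsilon$, some point $w$ cuts $\sigma$ into an arc from $p$ of length at most $R(p)-\epsilon$ and an arc from $q$ of length at most $R(q)-\epsilon$. By Lemma \ref{compare},
$$K_D(p,q)\le K_D(p,w)+K_D(q,w)\le L_\Omega(\sigma)+2c.$$

(b) If $L_\Omega(\sigma)>R(p)+R(q)-2\epsilon$, then by \eqref{exit},
$$K_D(p,q)\le K_D(o,p)+K_D(o,q)\le L_\Omega(\sigma)+2c+2T.$$

Taking the infimum over $\sigma$ gives $K_D(p,q)\le K_\Omega(p,q)+K$.
\end{proof}

Convexity was used only to obtain \eqref{speed}. Following \cite{BZ}, call a bounded domain $D$ a \emph{Goldilocks domain} if it satisfies \eqref{growth} for some $o$, $\alpha$ and $\beta>0$, and
$$\int_0^1\frac{M_D(t)}t\,dt<\infty,\quad\text{where}\quad M_D(t)=\sup\Big\{\frac1{k_D(z;v)}:\delta_D(z)\le t,\ |v|=1\Big\}.$$
The same proof gives the next statement, whose last part is \cite[Theorem 3.9]{LW}. Compare also \cite{S}.

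\begin{thm}
Theorem \ref{main} remains true if $\Omega\cap U$ is only assumed to be a Goldilocks domain. In particular, it holds if $\Omega\cap U$ is a $\mathbb C$-convex domain with Dini-smooth boundary that satisfies \eqref{logtype}.
\end{thm}

\begin{proof}
In a Goldilocks domain $D$, \eqref{speed} holds with $\omega(s)=M_D(e^{(\alpha-s)/\beta})$. This function is non-increasing and integrable on $(\alpha,\infty)$, so the proofs of Lemma \ref{far} and Theorem \ref{main} apply unchanged.

A bounded $\mathbb C$-convex domain satisfies \eqref{lower} with $4$ in place of $2$ \cite{NPZ}. Thus \eqref{logtype} gives $M_D(t)\le4C|\log t|^{-1-\nu}$ for $t<1$, while $M_D\le\diam D$ by \eqref{balls}. A bounded Dini-smooth domain satisfies \eqref{growth} with $\beta=1/2$ \cite[Corollary 8]{NA}. Hence the domains in the last assertion are Goldilocks domains.
\end{proof}

\section{{\bf Application}}

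\noindent Case (a) above used nothing about the boundary. Taking $\epsilon$ as large as possible there gives a general inequality, from which Corollary \ref{rate} follows.

\begin{lemma}\label{gap}
Let $D$, $\Omega$ and $R$ be as in Proposition \ref{royden}, and let $p,q\in D$. If $g=R(p)+R(q)-K_\Omega(p,q)$ is positive, then
$$K_D(p,q)\le K_\Omega(p,q)-2\log(1-e^{-g}).$$
\end{lemma}

\begin{proof}
Let $0<\epsilon<g/2$. Since $|R(p)-R(q)|\le K_\Omega(p,q)$, both $R(p)$ and $R(q)$ exceed $\epsilon$. Every curve from $p$ to $q$ whose length is close enough to $K_\Omega(p,q)$ can be cut as in case (a). Hence $K_D(p,q)\le K_\Omega(p,q)+2c(\epsilon)$. Let $\epsilon\to g/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Put $D=\Omega\cap U$. For $z\in D$, let $\eta$ be a nearest point of $\partial D$. Take a complex affine function $f$ with $\|df\|=1$, $f(\eta)=0$ and $\re f>0$ on $D$. Comparison with the right half-plane gives
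$$K_D(o,z)\ge\frac12\log\frac{\re f(o)}{\re f(z)}\ge\frac12\log\frac{\delta_D(o)}{\delta_D(z)}.$$
By \eqref{exit} and $\delta_D\le\delta_\Omega$, there is $A>0$ with $e^{-R(z)}\le A\sqrt{\delta_\Omega(z)}$ for $z\in\Omega$ near $\xi$. Since $\xi$ is Dini-smooth, \cite[Theorem 7]{NA} states that
$$K_\Omega(p,q)\le\log\Big(1+\frac{2|p-q|}{\sqrt{\delta_\Omega(p)\delta_\Omega(q)}}\Big)$$
for $p,q\in\Omega$ near $\xi$. Therefore
$$e^{-g}\le A^2\Big(2|p-q|+\sqrt{\delta_\Omega(p)\delta_\Omega(q)}\Big).$$
The right side is at most $1/2$ when $p,q$ are close to $\xi$. Then $g>0$, and Lemma \ref{gap} gives $K_D(p,q)-K_\Omega(p,q)\le4e^{-g}$.
\end{proof}

\end{document}
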